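\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2cm]{geometry}

\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\pf}[1]{\par\smallskip\noindent\textbf{Proof of #1.}\ }
\newcommand{\done}{\hfill$\square$\par\medskip}
\newcommand{\A}{\mathcal A}
\DeclareMathOperator{\osc}{osc}

\title{A Bounded Envy-Free Cake Cutting Protocol\\ with a Linear Number of Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how many cuts are needed to divide a cake among $n$ agents without envy, if the division must be found with a bounded number of queries. A division with $n-1$ cuts always exists \cite{Str80,Woo80}, but for $n\ge3$ no finite protocol can guarantee to find one \cite{Str08}. Bounded protocols have been known since 2016 \cite{AM}, and their query complexity is now polynomial \cite{Aziz}. They give the agents new fragments in every round, and no linear bound on their number of cuts is known. We adapt the separation of scales and the classification of snapshots in Sokolov's protocol \cite{Sok} to this problem. The result is a deterministic protocol that makes $n^{O(n^3)}$ queries and returns a complete, exactly envy-free division consisting of at most $68n$ intervals in total. The number of intervals is optimal up to the constant factor.
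\end{abstract}

\section{Problem statement}

The cake is the interval $[0,1]$ and the agents are $N=\{1,\dots,n\}$. Agent $i$ has a valuation $v_i$, which is a finite, nonnegative, atomless measure. A \emph{piece} is a finite union of intervals. We identify pieces that differ in finitely many points.

A \emph{layout} is a tuple $P=(P_1,\dots,P_n)$ of disjoint pieces, called \emph{bundles}. The rest of the cake is its \emph{residue}, and the layout is \emph{complete} if the residue is empty. An \emph{assignment} is a bijection $\sigma$ that gives bundle $j$ to agent $\sigma(j)$. A \emph{division} is a layout together with an assignment. The \emph{envy} of agent $i=\sigma(j)$ is $\max_k v_i(P_k)-v_i(P_j)$, and the bundles attaining the maximum are her \emph{favourites}. A division is \emph{envy-free} if every envy is zero. Adding an envy-free division of the residue to an envy-free division gives an envy-free division.

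\begin{definition}
A layout has (at most) $k$ cuts if some $k$ points split the cake into intervals, each of which lies in one bundle or in the residue.
\end{definition}

A complete layout with $k$ cuts consists of at most $k+1$ intervals. If all agents have the same nonzero valuation, a complete envy-free division needs at least $n-1$ cuts. We want such a division, for arbitrary valuations, with $O(n)$ cuts.

\subsection{The Robertson--Webb model}

A protocol learns about the valuations through two kinds of queries \cite{RW}.
\begin{itemize}
\item An evaluation query returns $v_i([x,y])$.
\item A cut query, given $x$ and $0\le r\le v_i([x,1])$, returns some $y\ge x$ with $v_i([x,y])=r$.
\end{itemize}
A protocol is \emph{bounded} if its number of queries is bounded by a function of $n$. We call the points returned by cut queries \emph{marks}. A mark need not become a cut, and almost none of ours do.

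\begin{remark}\label{rem:glue}
The intervals of a piece can be glued, in any order and with any orientations, into a single interval. A query about the glued piece is simulated by $O(m)$ ordinary queries, where $m$ is the number of intervals. If a layout has $k$ cuts and its glued residue is divided with $k'$ cuts, the combined layout has $k+k'$ cuts. All pieces that we glue have polynomially many intervals. After each mark we ask every agent for the value of the cake to its left, so all values of pieces bounded by marks are known. A mark therefore costs $n^{O(1)}$ queries, and from now on we count only marks.
\end{remark}

Steinhaus \cite{Ste} already raised the question of the least number of cuts needed for a fair division. For envy-freeness, the existence theorem and the impossibility theorem cited in the abstract deal with exactly $n-1$ cuts. For three agents the Selfridge--Conway protocol uses five cuts \cite{RW}. Bounded protocols with connected bundles exist if some cake may be discarded \cite{SHA} or some envy is tolerated \cite{BN}.

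For complete and exactly envy-free division among $n$ agents, work has concentrated on queries. The protocol of Brams and Taylor \cite{BT} is finite but unbounded. The first bounded one is due to Aziz and Mackenzie \cite{AM}. Sokolov \cite{Sok} reduced its complexity to $n^{8n^2(1+o(1))}$, and Ye and Bai \cite{YB} reached $n^{O(1)}2^n$. Psomas \cite{Pso} gave an elementary protocol, Mackenzie and Suzuki \cite{MS} a randomized polynomial one, and Aziz \cite{Aziz} a deterministic one with $O(n^6\log n)$ queries. These query bounds also bound the number of cuts. We know of no earlier bounded protocol for which a linear, or even subquadratic, bound on the number of cuts has been proved.

Theorem~\ref{thm:main} shows that the least number of cuts a bounded protocol can guarantee is $\Theta(n)$. It does not improve the query complexity, and it bounds the total number of intervals rather than the number in each bundle. We have not tried to optimize the constant.

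\section{Protocol}

\subsection{Overview of the protocol and notation}

As in \cite{BT,AM,Sok}, progress is measured by domination.

\begin{definition}
In an envy-free division with residue $R$, agent $i$ dominates agent $k$ if $i$ values her own bundle at least $v_i(R)$ above the bundle of $k$. The division is separating if there is a nonempty set $A\subsetneq N$ whose members dominate all agents outside $A$.
\end{definition}

Suppose that an envy-free division among $n\ge2$ agents is not separating. Then $v_i(R)>0$ for every $i$, since otherwise $A=\{i\}$ would do. Moreover, the \emph{non-domination graph}, with an arc $i\to k$ whenever $i$ does not dominate $k$, is strongly connected.

Main Protocol finds a separating division with $O(n)$ cuts. It then makes sure that the dominated side is the smaller one, and lets that side divide the residue recursively. The numbers of cuts form a geometric series.

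If the agents disagree significantly about the residue, a separating division can be built directly. The hard case is the one in which they almost agree, since their disagreement may be smaller than any function of $n$.

For this case we use two ideas from Sokolov's version \cite{Sok} of the protocol of \cite{AM}. The first is to separate scales, so that each relevant quantity is either significant or negligible. The second is to collect many \emph{snapshots}, sort them into boundedly many types, and create advantages by exchanging pieces within snapshots of one type.

In \cite{AM,Sok} every snapshot is cut off and handed out. Our snapshots are only marked. Just $O(n)$ of them are used, at the price of $O(1)$ cuts each. The difficulty is that snapshots appear at ever smaller scales, and we cannot go back to use an old one once we know which type recurs. We therefore maintain one tentative layout, called a \emph{plan}, for every type. All plans descend through the same scales and see the same snapshots, but each uses only the snapshots of its own type. Some type must recur often, and its plan then produces a separating division. This is Lockstep Protocol, the main new component.

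For $n\ge3$ we use the constants
\[
\Pi=n(1200n+1)^{n^2},\qquad L=25n\Pi,\qquad K=2L+8,\qquad \Gamma=4n^2,
\]
\[
\tau=\frac1{50n},\qquad \theta=\frac1{800n^4K},\qquad \zeta=\frac{\theta}{4K},\qquad \eta=\frac{\zeta}{16\Gamma^3}.
\]
Note that $1/\eta=n^{O(n^2)}$. We write $|X|=v_1(X)$ and call this the \emph{length} of $X$; Lebesgue measure plays no role. We also put $\mu=\sum_i v_i$.

\subsection{Trim Protocol}

Trim Protocol receives disjoint pieces $P_1,\dots,P_n$, each glued in a specified order, and keeps a prefix of each. It is a version of SubCore \cite{AM} and of the certified trimming of \cite{Pso,Aziz}. The existence argument comes from assignment markets \cite{ADG}, and symbolic tie-breaking is also used in \cite{AM}. We include a proof to cover intervals of zero value and arbitrary answers to cut queries.

\begin{lemma}\label{lem:trim}
With $n^{O(n)}$ marks one can find prefixes $Q_j$ of $P_j$ and an envy-free assignment of them with the following property.

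$(*)$ If $J\ne\varnothing$ and $Q_j\ne P_j$ for all $j\in J$, then more than $|J|$ agents have a favourite among the bundles $Q_j$, $j\in J$.

In particular, $Q_j=P_j$ for some $j$.
\end{lemma}

\pf{Lemma~\ref{lem:trim}}
For each piece we keep a list of \emph{labels}. A label consists of a prefix and, for each agent $i$, a pair $(r,s)$, where $r$ is her value of the prefix and $s$ is a real tag. Along the list the prefixes do not decrease, and each agent's pairs increase strictly in lexicographic order. Initially there are two labels: the empty prefix with pairs $(0,0)$, and $P_j$ with pairs $(v_i(P_j),1)$.

To \emph{insert} a pair $(r,s)$ for agent $i$ into piece $j$, check whether it lies strictly between her pairs at two consecutive labels. If so, she marks a prefix of value $r$ between those two prefixes, and we create a label with her pair equal to $(r,s)$. The tags of the other agents are chosen to keep their pairs strictly increasing. Otherwise nothing happens.

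We perform $n-1$ rounds. In a round, for every label present at its start and every agent, we insert her pair at that label into every piece. This gives at most $2n(1+n^2)^{n-1}$ labels.

Choose $\epsilon>0$ so small that replacing each pair $(r,s)$ by $r+\epsilon s$ preserves the order of all pairs. Put the labels of piece $j$ at positions $0,1,\dots,m_j$ and interpolate these numbers linearly. We obtain strictly increasing functions $f_{ij}$ on $[0,m_j]$ with $f_{ij}(0)=0$. Consider the vectors $t$ that admit an envy-free assignment for the values $f_{ij}(t_j)$. They form a compact set containing $0$. Take one that maximizes $\sum_jt_j$, with assignment $\sigma$.

We claim that if $J\neq\varnothing$ and $t_j<m_j$ for all $j\in J$, then some agent outside $\sigma(J)$ has a favourite in $J$ for these values. Suppose not. Join each agent $i\in\sigma(J)$ to her favourites $j\in J$, and let $\alpha_{ij}>0$ be the right derivative of $f_{ij}$ at $t_j$. Take a perfect matching of this graph that maximizes $\sum\log\alpha_{ij}$. By duality for the assignment problem there are $a_i,d_j>0$ with $\alpha_{ij}d_j\le a_i$ on all edges and equality on the matching. Increase $(t_j)_{j\in J}$ by a small positive multiple of $(d_j)_{j\in J}$. Every agent in $\sigma(J)$ still has her matched bundle as a favourite, and the other agents still have no envy. This contradicts maximality.

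Now list the indices with $t_j=m_j$; by the claim there is at least one. The claim also lets us append the remaining indices one by one, so that each new $j$ satisfies $f_{ij}(t_j)=f_{ik}(t_k)$ for some listed $k$ and $i=\sigma(k)$. By induction, for the $r$-th appended index $j$, the position $t_j$ is a label present after round $r$. Indeed, in that round the pair of $i$ at $t_k$ was inserted into piece $j$ unless it was already there, and $f_{ij}$ is injective.

Thus all $t_j$ are labels. Let $Q_j$ be their prefixes. Weak inequalities between pairs imply the same inequalities between true values, so $\sigma$ is envy-free and the claim gives $(*)$. The protocol finds such labels by exhaustive search.
\done

\subsection{Repair Protocol}

Repair Protocol removes a small envy and allocates almost all of the cake. Repair by trimming buffers, with an argument about a missing buffer level, appears in \cite{Pso,Aziz}. To save cuts we use one buffer interval per bundle, with nested levels, and we divide the rest of the cake into connected parts. For the latter we use the following known fact \cite{BN}.

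\begin{lemma}\label{lem:connected}
Suppose that every agent values the cake at most $1$, and let $0<e<1$. With $O(n/e)$ marks one can find a complete division into $n$ intervals in which every envy is at most $e$.
\end{lemma}

\pf{Lemma~\ref{lem:connected}}
Each agent marks the multiples of $e/2$ in her valuation. A complete envy-free division into $n$ intervals exists \cite{Str80,Woo80}. Move each of its cuts left to the nearest mark, counting $0$ as a mark. Every value of a bundle changes by at most $e/2$. So a search over the divisions with cuts at marks succeeds.
\done

\subsubsection{Implementation of Repair Protocol}

Let $n\ge1$, let every agent value the cake at $1$, and put $\kappa=(4n)^{-2n}$. The input is a number $0<\delta<1$ and a division $S$ in which agent $j$ holds $S_j$. We assume that every envy in $S$ is at most $\kappa\delta$, and that its residue $D$ has $v_i(D)\ge1/2$ for all $i$. Put $d_1=1/\lceil n^2/\delta\rceil$ and $d_{\ell+1}=d_\ell/(16n^2)$.

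\begin{enumerate}
\item Apply Lemma~\ref{lem:connected} to the glued $D$ with $e=1/(4n)$. Agent $i$ gets an interval $I_i$ with $v_i(I_i)\ge1/(4n)$. These intervals are only marked.
\item Agent $i$ marks $I_i$ into $1/d_1$ intervals of equal value to her. Let $B_i^1$ be one with the least $\mu$. For $\ell<n$ she marks $B_i^\ell$ into $16n^2$ intervals of equal value, and $B_i^{\ell+1}$ is one with the least $\mu$.
\item Apply Lemma~\ref{lem:connected} to the glued $D\setminus\bigcup_iB_i^1$ with $e=\kappa\delta$. Let $M_i$ be the interval of agent $i$.
\item Order $P_j=S_j\cup M_j\cup B_j^1$ as follows: first $S_j\cup M_j$, then $B_j^n$, then $B_j^{n-1}\setminus B_j^n$, and so on. The two sides of each difference are traversed away from $B_j^n$. Run Trim Protocol and return its result $Q$.
\end{enumerate}

\subsubsection{Correctness and running time of Repair Protocol}

\begin{lemma}\label{lem:repair}
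Repair Protocol makes $n^{O(n)}/\delta$ marks and returns an envy-free division with at most $5n$ more cuts than $S$. Every agent values its residue at most $\delta$, and for all $i,j$,
\[
v_i(Q_i)-v_i(Q_j)\ge v_i(S_i)-v_i(S_j)-2\delta .
\]
(Agent $i$ need not be the holder of $Q_i$.)
\end{lemma}

\pf{Lemma~\ref{lem:repair}}
By construction $v_i(B_i^\ell)\ge d_\ell/(4n)$, $\mu(B_i^\ell)\le nd_\ell$ and $d_n\ge8\kappa\delta$. Let the \emph{level} of $j$ be the least $\ell\le n$ with $Q_j\supseteq S_j\cup M_j\cup B_j^\ell$, or $\infty$ if there is none. Some index has level $1$.

Suppose that some index has level $\infty$. Then some $\ell\in\{2,\dots,n\}$ is the level of no index. Let $J$ be the set of indices with level above $\ell$. For $j\in J$ we have $Q_j\subsetneq S_j\cup M_j\cup B_j^\ell$. Hence, for $i\notin J$ and $j\in J$,
\[
v_i(Q_i)-v_i(Q_j)\ge-2\kappa\delta+\frac{d_{\ell-1}}{4n}-nd_\ell=3nd_\ell-2\kappa\delta>0 .
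\]
So at most $|J|$ agents have a favourite in $J$, contrary to $(*)$.

Therefore $Q_j\supseteq S_j\cup M_j\cup B_j^n$ for all $j$. The residue lies in $\bigcup_jB_j^1$, which is worth at most $n^2d_1\le\delta$ to everyone. The stated inequality follows from $v_i(M_j)-v_i(M_i)\le\delta$ and $v_i(B_j^1)\le\delta$.

The new cuts are the $2n$ ends of the $B_j^1$, the $2n$ ends of their retained parts (which are intervals of the glued $D$), and the $n-1$ cuts of line 3. The bound on marks follows from Lemmas~\ref{lem:trim} and~\ref{lem:connected}.
\done

\subsection{Discrepancy Protocol}

This protocol turns a significant disagreement into a separating division.

\begin{lemma}\label{lem:disc}
Let every agent value the cake at $1$. Suppose we know a point $x$ and agents $a,b$ with $v_a([0,x])-v_b([0,x])\ge\gamma>0$. Then a separating division with at most $7n$ cuts can be found with $(n^{n^2}/\gamma)^{O(n)}$ marks.
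\end{lemma}

\pf{Lemma~\ref{lem:disc}}
Put
\[
G=\frac{24}{\kappa},\qquad \xi=\frac\gamma2G^{-n},\qquad
c=\Bigl(\Bigl\lceil\frac{8n}{\gamma\xi}\Bigr\rceil+1\Bigr)^n,\qquad h=\frac{\gamma}{8nc}.
\]
Agent $a$ marks as many consecutive cells of value $h$ in $[0,x]$ as possible. Suppose that $g$ of them are worth at most $(1-\gamma/2)h$ to $b$. The remaining cells give $v_b([0,x])\ge v_a([0,x])-h-gh-\gamma/2$, so $gh\ge\gamma/2-h\ge\gamma/4$.

At most $\gamma/(8h)$ cells have $\mu>8nh/\gamma$. Discarding these from the $g$ cells leaves at least $\gamma/(8h)=nc$. Classify the cells that are left by the vector $(\lfloor v_i(\cdot)/(\xi h)\rfloor)_{i\in N}$. There are at most $c$ classes, so some class contains $n$ cells $X_1,\dots,X_n$. In the same way, with $a$ and $b$ interchanged, we find $X'_1,\dots,X'_n$ in $[x,1]$.

Let $z_i=v_i(X_1)-v_i(X'_1)$ and $s_k=(\gamma h/2)G^{-k}$. Then $z_a\ge s_0$, $z_b<0$ and $s_n=\xi h$. Choose $k\in\{0,\dots,n-1\}$ such that no $z_i$ lies in $(s_{k+1},s_k)$, and put $A=\{i:z_i\ge s_k\}$. This set contains $a$ but not $b$.

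Let $S_i=X_i$ for $i\in A$ and $S_i=X'_i$ otherwise, and let $\delta=s_k/8$. Every envy in $S$ is at most $s_{k+1}+2\xi h\le3s_{k+1}=\kappa\delta$. For $i\in A$ and $j\notin A$ we have $v_i(S_i)-v_i(S_j)\ge s_k-2\xi h\ge4\delta$. The layout $S$ has $2n$ cuts and uses at most $8n^2h/\gamma=n/c\le1/2$ of anyone's value.

Run Repair Protocol. By Lemma~\ref{lem:repair}, $v_i(Q_i)-v_i(Q_j)\ge2\delta$ for $i\in A$ and $j\notin A$. So the agents of $A$ hold exactly the bundles indexed by $A$. Since the residue is worth at most $\delta$, they dominate all other agents. Finally, $1/h$ and $1/\delta$ are both $(n^{n^2}/\gamma)^{O(n)}$.
\done

\subsection{Probe Protocol}

In this subsection and the next, $n\ge3$ and every agent values the cake at $1$. Probe Protocol either finishes the search for a separating division or certifies that the agents almost agree at a given scale.

\begin{definition}
Let $v_i(R)>0$ for all $i$, and put $u_i=v_i/v_i(R)$. The piece $R$ is uniform if $|u_i(R\cap[0,x])-u_k(R\cap[0,x])|\le\eta$ for all $x,i,k$. A discrepancy in $R$ is a triple $x,i,k$ for which this difference exceeds $\eta/2$.
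\end{definition}

To \emph{test} $R$, each agent $i$ marks the multiples of $\eta/4$ of $u_i$ in $R$. Either one of these marks is a discrepancy, or $R$ is uniform.

\begin{definition}
An exit is an envy-free division with at most $22n$ cuts that is either separating or comes with a known discrepancy in its residue.
\end{definition}

\subsubsection{Implementation of Probe Protocol}

The input of Probe$(T,Y,c)$ consists of a complete layout $T$ with at most $21n-3$ cuts, an interval $Y=[0,y]$, and an interval $c$, possibly empty. We assume that under some assignment $\sigma_0$ of $T$ the envy of each agent $i$ is at most $v_i(Y)$. Put $Z=Y\cup c$.

\begin{enumerate}
\item Run Trim Protocol on the pieces $P_j=T_j\setminus Z$, ordered from left to right. Let $Q$ be the result and $R\supseteq Z$ its residue.
\item If $Q$ is separating, report it as an exit.
\item Test $R$. If there is a discrepancy, report $Q$ as an exit. Otherwise return $(Q,R)$.
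\end{enumerate}

The cuts of $T$, the ends of $Y$ and $c$, and the trimming points number at most $22n-1$. We regard all of them as cuts of $Q$. A probe makes $n^{O(n^2)}$ marks.

\subsubsection{Properties of Probe Protocol}

\begin{lemma}\label{lem:probe}
If a probe reports no exit, then $R$ is uniform and $0<v_i(R)\le\Gamma v_i(Z)$ for all $i$.
\end{lemma}

\pf{Lemma~\ref{lem:probe}}
Only the last inequality needs proof. Put $U_j=P_j\setminus Q_j$, $t_j=u_1(U_j)$, $z=u_1(Z)$ and $\beta=44n\eta$. Each of $Z,U_1,\dots,U_n$ has at most $22n$ intervals, so its $u_i$-value and its $u_1$-value differ by at most $\beta$. Under $\sigma_0$, the envy of $i$ in the layout $P$ is at most $2v_i(Z)$.

Some $t_j$ is zero. Suppose that the sorted values $t_j$ have a gap larger than $2z+4\beta$, and let $J$ be the set of indices above it. For $k\notin J$, $i=\sigma_0(k)$ and $j\in J$,
\[
u_i(Q_k)-u_i(Q_j)\ge-2(z+\beta)+(t_j-t_k)-2\beta>0 .
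\]
So $n-|J|$ agents have no favourite in $J$, contrary to $(*)$.

Hence every $t_j$ is at most $(n-1)(2z+4\beta)$, and $1=z+\sum_jt_j\le2n^2(z+2\beta)$. Since $\beta\le1/(12n^2)$, we get $u_i(Z)\ge z-\beta\ge1/(2n^2)-3\beta\ge1/\Gamma$.
\done

\begin{lemma}\label{lem:ratio}
Suppose that a probe reports no exit and $|c|\le\Gamma|Y|$. Then $v_i(Y)>0$ for all $i$. If $X\subseteq R$ consists of $m$ intervals and $|X|\le\Gamma|Y|$, then
\[
\left|\frac{v_i(X)}{v_i(Y)}-\frac{|X|}{|Y|}\right|\le m\zeta .
\]
\end{lemma}

\pf{Lemma~\ref{lem:ratio}}
Lemma~\ref{lem:probe} gives $u_1(Y)\ge1/(\Gamma(1+\Gamma))\ge1/(2\Gamma^2)$. Hence $u_i(Y)\ge u_1(Y)-2\eta\ge1/(4\Gamma^2)$. For $m\ge1$, the difference in question is at most
\[
\frac{|u_i(X)-u_1(X)|+\Gamma\,|u_i(Y)-u_1(Y)|}{u_i(Y)}\le4\Gamma^2(2m\eta+2\Gamma\eta)\le16m\Gamma^3\eta=m\zeta .
\]
\done

\subsection{Lockstep Protocol}

\subsubsection{Overview of Lockstep Protocol}

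Lockstep Protocol returns either a complete envy-free division or an exit. It works in stages, and it stops as soon as any probe reports an exit.

At the start of a stage every plan is a complete layout that is almost envy-free. A probe trims it to an exactly envy-free layout $Q$. We then try to share the residue equally by moving existing cuts, which costs no new cuts. If the agents agree exactly about all the intervals involved, the result is envy-free. Otherwise the largest disagreement, over all plans, determines the next scale and supplies the snapshot of the stage. The plan of the same type as this snapshot may exchange some of its intervals between bundles.

\subsubsection{Notation and invariants}

A \emph{type} consists of a number $a\in\{1,\dots,n-1\}$ and an $n\times n$ array of integers in $[-q,q]$, where $q=600n$. There are at most $\Pi$ types, and we keep one plan for each.

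The layout $T$ of a plan is described by \emph{borders} $0=x_0<x_1<\dots<x_n=1$ and a list of \emph{islands}. An island is an interval labelled with the index of a bundle. A point belongs to the bundle of the last island containing it. A point of $[x_{j-1},x_j]$ that is in no island belongs to $T_j$. We regard all inner borders and all ends of islands as cuts of $T$.

All plans share an interval $Y=[0,y]$, the \emph{gauge}. The following will hold at the start of stage $r$.

\medskip\noindent\textbf{Invariant 1.} We have $|Y|\le\theta^r$ and $v_i(Y)>0$ for all $i$. Every plan has an assignment in which the envy of each agent $i$ is at most $v_i(Y)$.

\medskip\noindent\textbf{Invariant 2.} In every plan, $|T_1\cup\dots\cup T_j|$ differs from $j/n$ by at most $\Gamma(\theta+\dots+\theta^{r-1})$ for each $j$, and every island has length at most $\Gamma\theta$.

\medskip\noindent\textbf{Invariant 3.} Every plan has at most $10n-14$ islands, and hence at most $21n-29$ cuts.

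\medskip
We measure progress by the assignments of almost maximal welfare. (For the link between welfare and removable envy, see \cite{HS}.)

\begin{definition}
The score of an assignment $\sigma$ for a layout $T$ and a gauge $Y$ is
\[
W_{T,Y}(\sigma)=K\sum_{j=1}^n\frac{v_{\sigma(j)}(T_j)}{v_{\sigma(j)}(Y)} .
\]
The set of assignments whose score is within $\tau$ of the maximum is denoted by $\A(T,Y)$.
\end{definition}

For a function $f$ on assignments, put $\osc_\A f=\max_\A f-\min_\A f$. This is a seminorm in $f$, and it does not increase when $\A$ shrinks.

\subsubsection{Implementation of Lockstep Protocol}

The choices in lines 8 and 9 are specified in Section~\ref{sec:exchange}.

\begin{enumerate}
\item Test the whole cake. If there is a discrepancy, return the empty division as an exit. Otherwise start every plan with the same $n$ intervals of length $1/n$, and choose $Y$ with $|Y|=\theta$. For each $j$, mark the \emph{$j$-th middle third}, which runs from length $(j-\frac23)/n$ to length $(j-\frac13)/n$.

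(Start of a stage.)
\item For every plan compute its own $(Q,R)=$ Probe$(T,Y,\varnothing)$.
\item For every plan, keep the islands and move the borders to obtain a complete layout $T'$ with $|T'_j|=|Q_j|+|R|/n$ for all $j$.
\item The cuts of all the layouts $Q$, all the new borders, and the ends of the middle thirds split the cake into intervals, called \emph{atoms}. Let $V_k$ be a longest atom in the $k$-th middle third.
\item For every plan and every $j$, list the atoms of $T'_j\setminus Q_j$ with a plus sign, followed by the atoms of $Q_j\setminus T'_j$ with a minus sign. Let $0=\ell_0,\ell_1,\dots$ be the partial sums of their signed lengths. In each $V_k$, mark each distance $\ell_m$ from the left end. Use only one mark per distance, and use the left end itself for distance $0$.

For the $m$-th atom $c_0$ of the list, let $c_k$ be the part of $V_k$ between the marks for $\ell_{m-1}$ and $\ell_m$. The tuple $(c_0,c_1,\dots,c_n)$ is a \emph{sample}. Run Probe$(T,Y,c)$ for every interval $c$ of every sample, with any one plan $T$.
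\item Let $\varepsilon_i$ be the maximum of $|v_i(c_k)-v_i(c_n)|$ over all samples of all plans and all $0\le k<n$. If every $\varepsilon_i$ is zero, return $T'$ for some plan, with the assignment of its $Q$.
\item Each agent $i$ with $\varepsilon_i>0$ marks an initial interval of the cake of value $K\varepsilon_i$. Let $Y'$ be the one that extends farthest, and let $i^*$ be an agent who marked it. Run Probe$(T',Y',\varnothing)$ for one plan.
\item Choose the snapshot of the stage and compute its type.
\item The plan of this type, called \emph{active}, chooses an option, which turns its $T'$ into $T''$. For all other plans put $T''=T'$.
\item Replace every $T$ by $T''$ and $Y$ by $Y'$. Go to line 2.
\end{enumerate}

\subsubsection{The snapshot and the exchange operation}\label{sec:exchange}

The \emph{snapshot} is a sample with $|v_{i^*}(c_p)-v_{i^*}(c_n)|=\varepsilon_{i^*}$ for some $p<n$. If $p=0$, put $a=1$. If $p\ge1$, put $a=p$ and redefine $c_0=c_1$. Define vectors $D_0,\dots,D_n$ by
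\[
D_k(i)=K\,\frac{v_i(c_k)-v_i(c_n)}{v_i(Y')}\in[-1,1].
\]
The type of the snapshot consists of $a$ and the integers $\lfloor qD_k(i)\rfloor$ for $0\le k<n$ and $i\in N$.

Write $e_1=c_0$ and $E_1=D_0$, and write $e_k=c_k$ and $E_k=D_k$ for $k\ge2$. All intervals of a sample have the same length, and $v_{i^*}(Y')=K\varepsilon_{i^*}$. Therefore
\begin{equation}\label{eq:E}
E_a(1)=0,\qquad |E_a(i^*)|=1,\qquad E_n=0 .
\end{equation}

In the active plan, $c_k\subseteq T'_k$ for $k\ge1$, and $c_0$ lies in a single bundle $T'_s$ (Lemma~\ref{lem:geometry}). The \emph{preliminary exchange} gives $c_0$ to bundle $1$ and $c_1$ to bundle $s$. If $s=1$ it does nothing. Afterwards $e_k$ lies in bundle $k$ for every $k$.

We can then apply a permutation $\rho$, by giving bundle $j$ the interval $e_{\rho(j)}$ in place of $e_j$. We allow $2n-2$ permutations. For each $t\ne a$, let $\rho_t$ be the transposition of $t$ and $n$, which is the identity if $t=n$. Let $\rho'_t$ be $\rho_t$ with its values at $a$ and $t$ interchanged.

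With respect to the gauge $Y'$, the preliminary exchange and the permutation $\rho$ change the score by
\[
f_s(\sigma)=(D_0-D_1)(\sigma(1))-(D_0-D_1)(\sigma(s))
\quad\text{and}\quad
g_\rho(\sigma)=\sum_j(E_{\rho(j)}-E_j)(\sigma(j)),
\]
respectively. In particular,
\begin{equation}\label{eq:g}
g_{\rho'_t}(\sigma)-g_{\rho_t}(\sigma)=E_a(\sigma(t))-E_a(\sigma(a)).
\end{equation}

Put $W_0=W_{T',Y'}$. The active plan goes through the following options in order.
\begin{center}
\begin{tabular}{llll}
Option & Action & Resulting score & Threshold\\ \hline
$0$ & none & $W_0$ & $\tau$\\
$1$ & preliminary exchange & $W_0+f_s$ & $4\tau$\\
$2_\rho$ (each allowed $\rho$) & preliminary exchange, then $\rho$ & $W_0+f_s+g_\rho$ & $10\tau$
\end{tabular}
\end{center}
It chooses the first option whose score has oscillation above the threshold on the \emph{old} set $\A(T,Y)$. If there is none, it takes option $0$.

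Each interval that changes its bundle is added to the list of islands. Option $1$ adds at most two. Option $2_\rho$ adds at most four, because a nontrivial preliminary exchange occurs only when $e_a=c_0$.

\subsubsection{Correctness of Lockstep Protocol}

The invariants hold at the start of stage $1$. Indeed, the cake is uniform, so every envy is at most $4\eta$, while $v_i(Y)\ge\theta-\eta\ge4\eta$.

In Lemmas~\ref{lem:geometry}--\ref{lem:few} we fix a stage and assume the invariants at its start and at the start of all earlier stages. Each statement applies as long as the protocol has not stopped. The probes in line 2 are then legitimate, and in each plan $|R|\le\Gamma|Y|\le\Gamma\theta$ by Lemma~\ref{lem:probe}.

\begin{lemma}\label{lem:geometry}
Lines 3--5 can be carried out, and there are at most $L$ atoms. In every sample, all intervals have length at most $\Gamma|Y|$, and $c_0$ is disjoint from $V_1,\dots,V_n$. In every plan, $V_k\subseteq T'_k$ for all $k$, and each atom lies in a single bundle of $T'$. Invariant 2 is preserved.
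\end{lemma}

\pf{Lemma~\ref{lem:geometry}}
In line 3, border $j$ must pass over cake outside the islands of signed length
\[
j|R|/n-|R\cap(T_1\cup\dots\cup T_j)|\in[-|R|,|R|].
\]
The islands have total length at most $10n\Gamma\theta$. By Invariant 2, the length of $[0,x_j]$ therefore differs from $j/n$ by at most $12n\Gamma\theta<1/(30n)$. This leaves room for the move, and the same bound holds after it. In particular, the $k$-th middle third stays between borders $k-1$ and $k$.

There are at most $23n\Pi+2n+1\le L$ atoms. So $|V_k|\ge1/(3nL)>3\Gamma\theta$. An atom is either inside an island or disjoint from it, and $V_k$ is too long to be inside one. Thus $V_k\subseteq T'_k$ in every plan. Each atom lies in one bundle of $T'$ because all cuts of $T'$ were used in line 4.

An atom listed in line 5 either lies in $R$ or was passed over by a border while outside the islands. In both cases its length is at most $|R|$, so it is none of the $V_k$. Also $|T'_j\setminus Q_j|\le3|R|$. The partial sums first increase and then decrease to $|R|/n$, so they lie in $[0,3\Gamma\theta]$, and the marks fit into $V_k$.

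Finally, line 3 changes $|T_1\cup\dots\cup T_j|$ by at most $\Gamma|Y|$. Line 9 exchanges intervals of equal length, and this length is at most $\Gamma\theta$. This gives Invariant 2.
\done

\begin{lemma}\label{lem:error}
A division returned in line 6 is envy-free. If none is returned, then $0<v_i(Y')\le\theta v_i(Y)$ for all $i$. Moreover, for every plan and every assignment, the envies of agent $i$ in $T''$ and in $Q$ differ by at most $v_i(Y')$. Invariant 1 is preserved.
\end{lemma}

\pf{Lemma~\ref{lem:error}}
Fix a plan. The difference $v_i(T'_j)-v_i(Q_j)$ is the signed sum of the values of at most $L$ atoms. Replace each atom by the interval $c_n$ of its sample. The sum then telescopes to the value $m_i$ of the part of $V_n$ up to the mark for $|R|/n$. This value does not depend on $j$. Hence
\begin{equation}\label{eq:error}
|v_i(T'_j)-v_i(Q_j)-m_i|\le L\varepsilon_i\qquad\text{for all }i,j.
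\end{equation}
Since $Q$ is envy-free, the first statement follows.

Lemma~\ref{lem:ratio}, applied to the probes of line 5, gives $\varepsilon_i\le2\zeta v_i(Y)$. So $K\varepsilon_i\le\frac\theta2v_i(Y)$, and $Y'\subseteq Y$. We have $v_i(Y')\ge K\varepsilon_i$ for all $i$, with equality for $i^*$. Applying Lemma~\ref{lem:ratio} to $Y'$ and a probe of line 2, once for $i$ and once for $i^*$, we get
\[
v_i(Y')/v_i(Y)\le\theta/2+2\zeta\le\theta .
\]
By \eqref{eq:error}, the probe in line 7 is legitimate. As it reports no exit, $v_i(Y')>0$.

In line 9 a bundle gives up at most two intervals of the snapshot and receives equally many. Its value changes by at most $4\varepsilon_i$. So \eqref{eq:error} holds for $T''$ with right-hand side $(L+4)\varepsilon_i\le v_i(Y')/2$. This proves the statement about envies. Applied to the assignment of $Q$, it gives Invariant 1.
\done

\begin{lemma}\label{lem:nested}
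Fix a plan. If under an assignment $\sigma$ the envy of every agent $i$ in $T''$ is at most $2\Gamma v_i(Y')$, then $\sigma\in\A(T,Y)$. In particular, $\A(T'',Y')\subseteq\A(T,Y)$.
\end{lemma}

\pf{Lemma~\ref{lem:nested}}
By Lemma~\ref{lem:error}, the envy of $i$ in $Q$ under $\sigma$ is at most $(2\Gamma+1)v_i(Y')\le3\Gamma\theta v_i(Y)$. So $W_{Q,Y}(\sigma)$ is within $3Kn\Gamma\theta$ of the maximum of $W_{Q,Y}$.

The pieces $T_j\setminus Q_j$ partition $R$ and have at most $22n$ intervals in total. By Lemma~\ref{lem:ratio}, the function $W_{T,Y}-W_{Q,Y}$ is everywhere within $22nK\zeta$ of the constant $K|R|/|Y|$. Hence $W_{T,Y}(\sigma)$ falls short of its maximum by at most
\[
3Kn\Gamma\theta+44nK\zeta\le4Kn\Gamma\theta=\tau .
\]

For the last statement, note that $W_{T'',Y'}$ equals a constant minus $K$ times the sum over $i$ of the envy of $i$ divided by $v_i(Y')$. For the assignment of $Q$ this sum is at most $n$. So for every $\sigma\in\A(T'',Y')$ it is at most $n+\tau/K\le2\Gamma$, and the first statement applies.
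\done

The sets $\A$ of a plan thus form a decreasing chain. This is what keeps the number of cuts linear: an exchange that has been made once is never needed again.

\begin{lemma}\label{lem:few}
Up to and including the present stage, a plan chooses option $1$ at most once for each $s\ne1$, and option $2_\rho$ at most once for each $\rho$ other than the identity. It never chooses them for $s=1$ or for the identity, respectively. Invariant 3 is preserved.
\end{lemma}

\pf{Lemma~\ref{lem:few}}
A plan is active only for snapshots of one type. For any two of these, the corresponding numbers $D_k(i)$ differ by at most $1/q$. So the two functions $f_s$ with the same $s$ differ by at most $4/q$ everywhere. Each allowed $\rho$ moves at most three indices, so the two functions $g_\rho$ with the same $\rho$ differ by at most $6/q$. In both cases the oscillations on any set differ by at most $12/q=\tau$.

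Suppose the plan chooses option $1$. Put $\A=\A(T,Y)$ and $\A'=\A(T'',Y')\subseteq\A$. Option $0$ was passed over, so $\osc_\A W_0\le\tau$. By the definition of $\A'$ we have $\osc_{\A'}(W_0+f_s)\le\tau$. Thus $\osc_{\A'}f_s\le2\tau$.

At any later stage at which the plan is active with the same $s$, the new $f_s$ has oscillation at most $3\tau$ on the current set, which is contained in $\A'$. If option $0$ is passed over at that stage, the score of option $1$ has oscillation at most $4\tau$. So option $1$ is not chosen again for this $s$.

Suppose the plan chooses option $2_\rho$. Then $\osc_\A(W_0+f_s)\le4\tau$ and $\osc_{\A'}(W_0+f_s+g_\rho)\le\tau$. So $\osc_{\A'}g_\rho\le5\tau$, and every later $g_\rho$ has oscillation at most $6\tau$ on the current set. If option $1$ is passed over at a later stage, then whatever $s$ is, the score of option $2_\rho$ has oscillation at most $10\tau$. So it is not chosen again.

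Since $f_1=0$ and $g_{\mathrm{id}}=0$, the corresponding options are never chosen. The number of islands is therefore at most $2(n-1)+4(2n-3)=10n-14$.
\done

By induction, the invariants hold at the start of every stage.

\subsubsection{Running time of Lockstep Protocol}

\begin{lemma}\label{lem:progress}
If a stage is completed, then either $\A(T'',Y')\subsetneq\A(T,Y)$ for its active plan, or the protocol stops in line 2 of the next stage.
\end{lemma}

\pf{Lemma~\ref{lem:progress}}
Put $\A=\A(T,Y)$. If some option exceeds its threshold, then the chosen score $W_{T'',Y'}$ has oscillation above $\tau$ on $\A$. Its oscillation on $\A(T'',Y')$ is at most $\tau$, so the inclusion of Lemma~\ref{lem:nested} is strict.

Suppose that no option exceeds its threshold. By \eqref{eq:g}, for every $t\ne a$ the function $E_a(\sigma(t))-E_a(\sigma(a))$ has oscillation at most $20\tau$ on $\A$. The sum of these $n-1$ functions is $\sum_iE_a(i)-nE_a(\sigma(a))$. Hence $E_a(\sigma(a))$ has oscillation at most $20\tau$. It follows that, for every $t$, the function $E_a(\sigma(t))$ has oscillation at most $40\tau<1/n$ on $\A$.

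By \eqref{eq:E}, the sorted coordinates of $E_a$ have a gap of at least $1/n$. Let $H$ be the set of agents above this gap. It is nonempty and different from $N$. We have shown that, for each bundle, either all assignments in $\A$ give it to a member of $H$, or none does.

Assume that in the next stage the probe for this plan reports no exit, and returns $(Q',R')$ with assignment $\sigma_1$. The non-domination graph of this division is strongly connected. So it has a simple directed cycle containing an arc from $H$ to $N\setminus H$. Give every agent on the cycle the bundle of her successor, and call the resulting assignment $\sigma_2$.

Under both $\sigma_1$ and $\sigma_2$, the envy of $i$ in $Q'$ is at most $v_i(R')$. Her envy in $T''$ is then at most $2v_i(R')\le2\Gamma v_i(Y')$. By Lemma~\ref{lem:nested}, both assignments belong to $\A$. But some bundle goes to an agent outside $H$ under $\sigma_1$ and to a member of $H$ under $\sigma_2$. This is a contradiction.
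\done

\begin{theorem}\label{thm:lockstep}
Lockstep Protocol makes $n^{O(n^2)}$ marks. It returns either a complete envy-free division with at most $21n$ cuts or an exit.
\end{theorem}

\pf{Theorem~\ref{thm:lockstep}}
The description of the output follows from Invariant 3 and Lemma~\ref{lem:error}. Each of the at most $\Pi$ plans has a decreasing chain of nonempty sets $\A$, each of size at most $n!$. By Lemma~\ref{lem:progress}, every stage except the last two makes one of these sets strictly smaller. So there are at most $\Pi\,n!+2$ stages. A stage has at most $\Pi nL$ samples and makes $O(\Pi n^2L)$ probes, each with $n^{O(n^2)}$ marks.
\done

\subsection{Main Protocol}

Main Protocol receives a set of agents and a glued piece of cake, and divides the piece completely. If the dominated side of the separating division is the larger one, a single call to Repair Protocol reverses the direction of domination.

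\subsubsection{Implementation of Main Protocol}

\begin{enumerate}
\item If all agents value the cake at zero, give it to any one of them and stop. Otherwise the agents who value it at zero receive nothing. Let $N$ be the set of the other agents, put $n=|N|$, and normalize their values of the cake to $1$.
\item If $n=1$, give the cake to the only agent and stop. If $n=2$, use cut-and-choose and stop.
\item Run Lockstep Protocol. If it returns a complete envy-free division, return that division.
\item If the exit is not separating, apply Lemma~\ref{lem:disc} with $\gamma=\eta/2$ to its residue, with the valuations normalized on that residue. Add the result to the exit.
\item We now have a separating division with residue $R$, in which a set $A$ dominates $B=N\setminus A$. If $|B|\le n/2$, add the result of Main$(B,R)$ and stop.
\item Otherwise let $B'=\{i\in B:v_i(R)>0\}$. If $B'\ne\varnothing$, run Repair Protocol on $R$ for the agents of $B'$, with valuations normalized on $R$, empty initial bundles and $\delta=1/(4n)$. Add its result.
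\item Let $R'$ be the remaining residue. Add the result of Main$(A,R')$.
\end{enumerate}

\subsubsection{Correctness and running time of Main Protocol}

\begin{theorem}\label{thm:main}
For any $n$ agents with finite, nonnegative, atomless valuations, Main Protocol returns a complete envy-free division with at most $68n-1$ cuts. It is deterministic and makes $n^{O(n^3)}$ Robertson--Webb queries. Consequently, the least number of cuts that a bounded envy-free protocol can guarantee is $\Theta(n)$.
\end{theorem}

\pf{Theorem~\ref{thm:main}}
We use induction on the number of agents. The cases that stop in lines 1--3 are immediate, by Theorem~\ref{thm:lockstep}. The agents removed in line 1 envy nobody and are envied by nobody.

\emph{Envy-freeness.} Adding a separating division of the residue to an envy-free division gives a separating division. So the description in line 5 is correct.

If the protocol stops in line 5, the agents of $B$ divide $R$ without envy among themselves. The agents of $A$ receive nothing more, and they do not envy $B$ because they dominate it.

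Suppose that lines 6 and 7 are executed. The agents of $A$ again do not envy $B$, since $B$ receives only cake from $R$. No envy arises within $A$ or within $B$, and the agents of $B\setminus B'$ are indifferent to all of $R$. In line 6, an agent $i\in B'$ receives at least
\[
\frac{1-\delta}{|B'|}\,v_i(R)\ge\frac{3}{4n}\,v_i(R).
\]
Each agent of $A$ receives cake worth at most $v_i(R')\le v_i(R)/(4n)$ to her. So $i$ does not envy $A$ either. In both cases the recursive call allocates the whole residue.

\emph{Cuts.} By Remark~\ref{rem:glue}, the numbers of cuts add up. Line 3 contributes at most $22n$, line 4 at most $7n$, and line 6 at most $5n$. There is one recursive call, and it has at most $n/2$ agents. The total is at most $34n+68(n/2)-1=68n-1$.

\emph{Queries.} Line 3 makes $n^{O(n^2)}$ marks. Line 4 makes $n^{O(n^3)}$, by Lemma~\ref{lem:disc} and $1/\eta=n^{O(n^2)}$. Line 6 makes $n^{O(n)}$. The recursion has depth at most $\log_2n$, and each mark costs $n^{O(1)}$ queries.

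The lower bound of $n-1$ cuts was noted in Section 1.
\done

\end{document}
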